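\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{notation}{Notation}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbf{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\D}{\mathrm{D}}

\title{A short proof of Maisonobe's formula\\
for the Bernstein ideal of a free arrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Let $l_1,\dots,l_p$ be pairwise non-proportional nonzero linear forms on
$V=\C^n$, and let $\A$ be the arrangement of their kernels $H_1,\dots,H_p$.
Write $L(\A)$ for the set of intersections of one or more of the $H_j$. For
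$X\in L(\A)$, let $r(X)$ be its codimension, and put
$J(X)=\{j : X\subset H_j\}$ and $\A_X=\{H_j\}_{j\in J(X)}$. An arrangement is
\emph{irreducible} if its forms cannot be split into two nonempty families
whose spans meet only in $0$. We write $L'(\A)$ for the set of $X\in L(\A)$
with $\A_X$ irreducible.

Put $S=\C[x_1,\dots,x_n]$. A polynomial vector field $\delta$ is
\emph{logarithmic} if $l_j$ divides $\delta(l_j)$ for every $j$. These fields
form an $S$-module $\D(\A)$, and $\A$ is \emph{free} when this module is free.

Let $W=A_n(\C)[s]$ be the Weyl algebra with central variables
$s=(s_1,\dots,s_p)$ adjoined. Put $F=l_1\cdots l_p$,
$l^s=l_1^{s_1}\cdots l_p^{s_p}$ and $l^{s+1}=Fl^s$. The ring $W$ acts on
$S[1/F][s]\,l^s$, and the \emph{Bernstein ideal} of $\A$ is
\[
\B(\A)=\{\,b\in\C[s] : b\,l^s\in W\,l^{s+1}\,\}.
\]
Our purpose is to give an elementary proof of the following result. We
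abbreviate
\[
s_X=\sum_{j\in J(X)}s_j,\qquad m(X)=2\bigl(|J(X)|-r(X)\bigr).
\]

\begin{theorem}[Maisonobe \cite{M1}]
If $\A$ is free, then $\B(\A)$ is the principal ideal generated by
\[
b_\A=\prod_{X\in L'(\A)}\ \prod_{k=0}^{m(X)}\bigl(s_X+r(X)+k\bigr).
\]
\end{theorem}

\begin{example}
For $p\ge3$ lines in $\C^2$, the set $L'(\A)$ consists of the lines and the
origin, and
$b_\A=\prod_{j=1}^p(s_j+1)\prod_{k=2}^{2p-2}(s_1+\dots+s_p+k)$.
\end{example}

The proof in \cite{M1} computes the dual of $Wl^s$ from a Spencer resolution,
following Narv\'aez Macarro \cite{N}. It deduces a symmetry of $\B(\A)$ and
the purity of $Wl^s/Wl^{s+1}$, and concludes with the theory of relative
$\mathcal D$-modules of \cite{M2}. Bath \cite{B} extends this method to other
functional equations. Guo, Wu and Xiang \cite{GWX} recently obtained the
formula for every shift $l^{s+a}$ by computing relative characteristic cycles.
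They use the annihilator of $l^s$ found in \cite{M1}, a multiplicity formula
of Wu, theorems of Terao and Ziegler, and Bath's results that these ideals are
principal and radical.

The proof below needs no duality, purity, holonomicity or characteristic
cycles, and does not assume that $\B(\A)\neq0$. It has two new steps. An
explicit substitution shows that the leading form of any element of $\B(\A)$
is divisible by that of $b_\A$ (Proposition~\ref{divisor}). A count of weights
in a Koszul complex (Proposition~\ref{torsion}) gives the exact exponent in an
induction of \cite{M1}, and so shows that $b_\A\in\B(\A)$. The theorem follows
by division. We quote only textbook facts on regular sequences and on free
arrangements, stated at the start of Section~\ref{free}.

\section{Logarithmic vector fields and their symbols}

In this section $\A$ need not be free. For $X\in L(\A)$ we factor
$F=F_Xu_X$, where $F_X=\prod_{j\in J(X)}l_j$ and
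$u_X=\prod_{j\notin J(X)}l_j$.

As in \cite{M1}, we filter $W$ by giving \emph{order} $0$ to the $x_i$ and
order $1$ to both the $\partial_i$ and the $s_j$. The associated graded ring
is $T=\C[x,\xi,s]$, and $\sigma(P)\in T$ denotes the principal symbol of $P$.
For $b\in\C[s]$, the symbol $\sigma(b)$ is the leading form of $b$.

We also grade $W$ and $T$ by \emph{weight}: the $x_i$ have weight $1$, the
$\partial_i$ and $\xi_i$ have weight $-1$, and the $s_j$ have weight $0$. The
linear map $a\mapsto\hat a$ from $T$ to $W$ that sends
$x^\alpha\xi^\beta s^\gamma$ to $x^\alpha\partial^\beta s^\gamma$ preserves
weights.

\begin{notation}
For $\delta\in\D(\A)$ put
\[
\tilde\delta=\delta-\sum_{j=1}^p s_j\frac{\delta(l_j)}{l_j}\in W,\qquad
g_\delta=\sum_{i=1}^n\delta(x_i)\,\xi_i-\sum_{j=1}^p s_j\frac{\delta(l_j)}{l_j}\in T.
\]
Let $I\subset T$ be the ideal generated by all the $g_\delta$.
\end{notation}

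The operator $\tilde\delta$ kills $l^s$, the operator
$\tilde\delta-\delta(F)/F$ kills $l^{s+1}$, and both have symbol $g_\delta$.

\begin{lemma}\label{dimension}
The zero set of $I+(F)$ in $\C^{2n+p}$ has codimension at least $n+1$.
\end{lemma}

\begin{proof}
Let $(a,\xi,s)$ be a zero, and let $X$ be the intersection of the $H_j$ that
contain $a$. Then $u_X(a)\ne0$. For $v\in X$ the field
$\delta=u_X\sum_i(x_i-a_i+v_i)\partial_i$ is logarithmic, and the equation
$g_\delta(a,\xi,s)=0$ reads
\[
\langle\xi,v\rangle-\sum_{j\notin J(X)}s_j\frac{l_j(v)}{l_j(a)}=s_X .
\]
Taking $v=0$ gives $s_X=0$. Letting $v$ vary shows that $\xi|_X$ is determined
by $a$ and $s$. The zeros belonging to a given $X$ therefore form a set of
dimension at most $\dim X+(p-1)+r(X)=n+p-1$.
\end{proof}

\begin{lemma}\label{generic}
If $P\,l^s=0$, then $F^k\sigma(P)\in I$ for some $k$.
\end{lemma}

\begin{proof}
Put $\omega_i=\sum_j s_j\,\partial_i(l_j)/l_j$, so that
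$\partial_il^s=\omega_il^s$. If $P$ has order $d$, the part of degree $d$ in
$s$ of the coefficient of $l^s$ in $Pl^s$ is $\sigma(P)(x,\omega,s)$. This
must vanish, so $\sigma(P)$ lies in the ideal of $T[1/F]$ generated by the
$\xi_i-\omega_i$. Finally, $F(\xi_i-\omega_i)=g_{F\partial_i}\in I$.
\end{proof}

\section{The free case}\label{free}

From now on $\A$ is free. A vector field is homogeneous of degree $d$ if its
coefficients are. We use the following facts. For (a)--(c) see
\cite[\S4.2, in particular 4.19, 4.28 and 4.37]{OT}, and for (d) see
\cite[\S\S1.6 and 2.1]{BH}.
\begin{enumerate}
\item[(a)] $\D(\A)$ has a homogeneous basis $\delta_1,\dots,\delta_n$, and its
degrees satisfy $d_1+\dots+d_n=p$.
\item[(b)] The factors of a free product arrangement are free, and bases for
the factors together form a basis for the product.
\item[(c)] Every $\A_X$ is free.
\item[(d)] In a positively graded polynomial ring over $\C$, any $k$
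homogeneous elements of positive degree whose zero set has codimension at
least $k$ form a regular sequence. Their Koszul complex resolves the quotient.
In particular, if $r$ forms of degrees $\nu_1,\dots,\nu_r\ge1$ in $r$
variables have only the origin as common zero, the quotient has Hilbert series
$\prod_i(1+t+\dots+t^{\nu_i-1})$.
\end{enumerate}

\begin{lemma}\label{basis}
Let $X\in L'(\A)$ and $r=r(X)$. Choose linear coordinates
$(y_1,\dots,y_r,z_1,\dots,z_{n-r})$ with $X=\{y=0\}$. Then $\D(\A_X)$ has a
basis consisting of the $\partial_{z_i}$, the field
$\theta_1=\sum y_i\partial_{y_i}$, and homogeneous fields
$\theta_2,\dots,\theta_r$ in the variables $y$ alone, whose degrees satisfy
$e_i\ge2$ and $e_2+\dots+e_r=|J(X)|-1$.
\end{lemma}

\begin{proof}
This is well known. By (a)--(c), it suffices to see that the multiples of
$\theta_1$ are the only homogeneous fields of degree at most $1$ in the
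variables $y$ that are logarithmic for $\A_X$. The $l_j$ with $j\in J(X)$ span
the linear forms in $y$. A logarithmic field of degree $0$ kills them all, so
it is zero. One of degree $1$ has them all as eigenvectors, and the
eigenvalues coincide because $\A_X$ is irreducible.
\end{proof}

Put $g_i=g_{\delta_i}$, so that $I=(g_1,\dots,g_n)$. The $g_i$ and $F$ are
homogeneous of positive degree if we set $\deg x_i=\deg\xi_i=1$ and
$\deg s_j=2$. By Lemma~\ref{dimension} and (d),
\begin{equation}\label{regular}
g_1,\dots,g_n,F\ \text{ is a regular sequence in }T.
\end{equation}
In \cite{M1} this is derived from the primality of $I$, which we do not need.
Compare also \cite[Theorem~2.13]{CDFV}.

\begin{notation}
Put $\N=\{P\in W : Pl^s\in Wl^{s+1}\}$ and $\m=(x_1,\dots,x_n)\subset S$.
\end{notation}

Thus $\N$ is a left ideal containing $F$ and the $\tilde\delta_i$, and
$\B(\A)=\N\cap\C[s]$. The next proof is the usual reduction of the order,
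which is applied in \cite{M1,B} to the annihilator of $l^s$.

\begin{proposition}\label{symbols}
If $P\in\N$ is nonzero, then $\sigma(P)\in I+(F)$.
\end{proposition}

\begin{proof}
By \eqref{regular}, $F$ is a nonzerodivisor modulo $I$. So
Lemma~\ref{generic} shows that every operator killing $l^s$ has its symbol
in $I$.

Let $d$ be the order of $P$. Write $Pl^s=Ql^{s+1}$ with $Q$ of least order, so
that $P-QF$ kills $l^s$. Suppose that $Q$ has order $e>d$. Then
$\sigma(Q)F\in I$, hence $\sigma(Q)=\sum a_ig_i$ with $a_i$ homogeneous of
degree $e-1$ in $(\xi,s)$. The operator
$Q-\sum\hat a_i\bigl(\tilde\delta_i-\delta_i(F)/F\bigr)$ has order less than
$e$ and acts on $l^{s+1}$ as $Q$ does, a contradiction.

Hence $Q$ has order at most $d$. The part of order $d$ of $P-QF$ is then of
the form $\sigma(P)-aF$ with $a\in T$. It is either zero or the symbol of
$P-QF$, so it lies in $I$.
\end{proof}

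\begin{proposition}\label{torsion}
Assume $H_1\cap\dots\cap H_p=0$. Let $P\in W$ be homogeneous of weight
$w>2(p-n)$. If $\m^kP\subset\N$ for some $k\ge1$, then $P\in\N$.
\end{proposition}

\begin{proof}
Put $G=T/(I+(F))$ and $G'=\{g\in G:\m g=0\}$. We bound the weights of $G'$ as
one usually bounds the degrees of a socle, by computing the weight-graded
module $\operatorname{Tor}^T_n(T/\m T,G)$ in two ways.

The Koszul complex of $x_1,\dots,x_n$ identifies this module with $G'$, with
weights raised by $n$. The Koszul complex of \eqref{regular} exhibits it as a
subquotient of a free $\C[\xi,s]$-module, in which the weight of each basis
element is a sum of $n$ of the $n+1$ numbers
\[
d_1-1,\ \dots,\ d_n-1,\ p .
\]
These numbers add up to $2p-n$. They are nonnegative, since
$\bigcap H_j=0$ excludes nonzero constant logarithmic fields. All weights in
$\C[\xi,s]$ are at most $0$. So all weights in $G'$ are at most
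$(2p-n)-n=2(p-n)$.

Now let $k=1$, and suppose that $P$ is a counterexample of least order.
Proposition~\ref{symbols}, applied to the $x_iP$, shows that the class of
$\sigma(P)$ lies in $G'$. This class has weight $w$, so it is zero. Write
$\sigma(P)=a_0F+\sum a_ig_i$, with every term homogeneous of the same weight
and the same degree in $(\xi,s)$ as $\sigma(P)$. Then
$P-\hat a_0F-\sum\hat a_i\tilde\delta_i$ has weight $w$ and is congruent to
$P$ modulo $\N$. It is a counterexample of smaller order, a contradiction.

For $k>1$, induction on $k$ gives $x_iP\in\N$ for all $i$, and the case $k=1$
applies.
\end{proof}

\section{The Bernstein ideal of a free arrangement}

The ideal $K$ in the next proof is a variant of the Artinian complete
intersection of \cite{GWX}, whose Hilbert function is used there to compute
multiplicities of characteristic cycles. The substitution \eqref{subst} is
related to the parametrization $s_j=c_jl_j$ of critical sets in
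\cite[\S2]{CDFV}.

\begin{proposition}[a divisor of the leading form]\label{divisor}
If $b\in\B(\A)$ is nonzero, then $\sigma(b)$ is divisible by
$\sigma(b_\A)=\prod_{X\in L'(\A)}s_X^{\,m(X)+1}$.
\end{proposition}

\begin{proof}
The forms $s_X$ are pairwise non-proportional, so we treat one $X\in L'(\A)$
at a time. Put $J=J(X)$ and write $\sigma(b)=s_X^k\,h$ with $h\in\C[s]$ not
divisible by $s_X$. We must show that $k>m(X)$. Choose $\lambda\in\C^p$ with
$\sum_{j\in J}\lambda_j=0$ and $h(\lambda)\neq0$.

Take the notation of Lemma~\ref{basis}. For $\delta\in\D(\A_X)$ put
$q_\delta=\sum_{j\in J}\lambda_j\,\delta(l_j)/l_j$, and let
\[
K=(F_X,\,q_{\theta_2},\dots,q_{\theta_r})\subset\C[y].
\]
These $r$ generators are forms of positive degrees $|J|,e_2-1,\dots,e_r-1$.
The map $\delta\mapsto q_\delta$ is $S$-linear and vanishes on $\theta_1$ and
on the $\partial_{z_i}$. Hence $q_\delta\in KS$ for every
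$\delta\in\D(\A)\subset\D(\A_X)$.

Fix $z_0$ with $u_X(0,z_0)\ne0$. Given $c\in\C^p$ with $c_j=0$ for
$j\notin J$, define a homomorphism of $\C[y]$-algebras
$\varphi:T\to\C[[y]]$ by
\begin{equation}\label{subst}
z\mapsto z_0,\qquad s_j\mapsto\lambda_j+c_jl_j,\qquad
\xi_i\mapsto\sum_{j\in J}c_j\,\partial_i(l_j)
+\sum_{j\notin J}\lambda_j\frac{\partial_i(l_j)}{l_j(y,z_0)} .
\end{equation}
For $\delta\in\D(\A)$ we find, evaluating at $z=z_0$,
\[
\varphi(g_\delta)=\sum_{j\in J}c_j\,\delta(l_j)
+\sum_{j\notin J}\lambda_j\frac{\delta(l_j)}{l_j}
-\sum_{j=1}^p(\lambda_j+c_jl_j)\frac{\delta(l_j)}{l_j}=-q_\delta .
\]
Also $\varphi(F)$ is a multiple of $F_X$. So $\varphi$ maps $I+(F)$ into
$K\,\C[[y]]$, and Proposition~\ref{symbols} gives
\[
\varphi(\sigma(b))=\Bigl(\sum_{j\in J}c_jl_j\Bigr)^{k}\varphi(h)\ \in\ K\,\C[[y]].
\]
The series $\varphi(h)$ has constant term $h(\lambda)\ne0$, and $K$ is
homogeneous. Taking the part of degree $k$ yields
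$(\sum_{j\in J}c_jl_j)^k\in K$.

As $c$ is arbitrary and $K$ does not depend on it, $K$ contains the $k$-th
power of every linear form in $y$. These powers span the forms of degree $k$,
so $\C[y]/K$ vanishes in all degrees $\ge k$. Thus (d) applies to $K$, and
shows that $\C[y]/K$ is nonzero in degree
\[
(|J|-1)+\sum_{i=2}^r(e_i-2)=2(|J|-r)=m(X).
\]
Therefore $k>m(X)$.
\end{proof}

The next proof follows the induction by which \cite{M1} finds an element of
$\B(\A)$ with an unspecified number of factors. Proposition~\ref{torsion}
supplies that number.

\begin{proposition}[the functional equation]\label{equation}
The polynomial $b_\A$ belongs to $\B(\A)$.
\end{proposition}

\begin{proof}
We use induction on $p$. By (b) we may discard the variables on which the
$l_j$ do not depend, and so assume $H_1\cap\dots\cap H_p=0$. If $\A$ is
reducible, it is a product of two smaller free arrangements $\A_1$ and $\A_2$
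in separate variables. Then $b_\A=b_{\A_1}b_{\A_2}$, and we multiply their
functional equations.

Suppose that $\A$ is irreducible. Put $m=2(p-n)$ and write $b_\A=\beta\,b'$,
where
\[
\beta=\prod_{k=0}^{m}(s_1+\dots+s_p+n+k)
\]
is the contribution of the origin. We claim that the ideal
$\mathfrak a=\{f\in S: fb'\in\N\}$ contains a power of $\m$.

Let $X\in L(\A)$ be nonzero. (There is no such $X$ when $p=1$.) The
arrangement $\A_X$ is free and has fewer than $p$ hyperplanes, so
\[
b_{\A_X}\prod_{j\in J(X)}l_j^{s_j}=Q\prod_{j\in J(X)}l_j^{s_j+1}
\]
for some $Q\in W$. Put $v=\prod_{j\notin J(X)}l_j^{s_j+1}$. The operator
$vQv^{-1}$ has coefficients in $S[1/u_X][s]$, so $u_X^N\,vQv^{-1}\in W$ for
large $N$. Multiplying the equation by $u_X^Nv$ gives
$u_X^{N+1}b_{\A_X}\in\N$. Moreover $b_{\A_X}$ divides $b'$, because
$L'(\A_X)=\{Y\in L'(\A):Y\supset X\}$. Hence $u_X^{N+1}\in\mathfrak a$. We
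also have $F\in\mathfrak a$. If $a\ne0$ and $F(a)=0$, then $u_X(a)\neq0$,
where $X\neq0$ is the intersection of the $H_j$ through $a$. So $\mathfrak a$
has no zero outside the origin, and the Nullstellensatz proves the claim.

Proposition~\ref{torsion} now shows that $x^\alpha b'\in\N$ for every monomial
$x^\alpha$ of degree $m+1$. For a form $f\in S$ of degree $k$, Euler's
identity gives $\sum_i\partial_i\,x_if\,l^s=(s_1+\dots+s_p+n+k)f\,l^s$. Using
it for $k=0,\dots,m$ in turn, we obtain
\[
b_\A\,l^s=\sum_{i_0,\dots,i_m}\partial_{i_0}\cdots\partial_{i_m}\,
x_{i_0}\cdots x_{i_m}\,b'\,l^s\ \in\ W\,l^{s+1}.\qedhere
\]
\end{proof}

\begin{theorem}
If $\A$ is free, then $\B(\A)=(b_\A)$.
\end{theorem}

\begin{proof}
Proposition~\ref{equation} gives $(b_\A)\subset\B(\A)$. If the inclusion is
strict, take $b\in\B(\A)\setminus(b_\A)$ of least degree. By
Proposition~\ref{divisor}, $\sigma(b)=h\,\sigma(b_\A)$ for a form
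$h\in\C[s]$. Then $b-hb_\A$ lies in $\B(\A)\setminus(b_\A)$ and has smaller
degree, a contradiction.
\end{proof}

\begin{remark}
The same argument proves the formula of \cite[Corollary~1.2]{GWX} for the
ideal $\{b : b\,l^s\in Wl^{s+a}\}$, where $a\in\mathbf N^p$ is nonzero. Put
$l^a=\prod l_j^{a_j}$ and $a_X=\sum_{j\in J(X)}a_j$. The sequence
$g_1,\dots,g_n,l^a$ is regular, since $l^a$ divides a power of $F$. Use
$l^{s+a}$, $I+(l^a)$ and $\prod_{j\in J(X)}l_j^{a_j}$ in place of $l^{s+1}$,
$I+(F)$ and $F_X$. The bound in Proposition~\ref{torsion} becomes
$p+\sum a_j-2n$, and $m(X)$ becomes $|J(X)|+a_X-2r(X)$. The product defining
$b_\A$ now runs over the $X\in L'(\A)$ with $a_X>0$. In the induction, a
subarrangement on which $a$ vanishes has the trivial equation $b=1$.
\end{remark}

\end{document}
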